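# A class equation for Hopf superalgebras and a short proof of the classification in dimensions $p^2$, $2p$, $4$ and $8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shibata, Shimizu and Wakao proved that Hopf superalgebras of dimension $p^2$, for $p$ an odd prime, are purely even. They also classified the semisimple ones with nonzero odd part in dimensions $2p$, $4$ and $8$. Their proof rests on classifications of ordinary Hopf algebras of twice these dimensions. We give a direct proof that uses no classification of Hopf algebras in any dimension. The main tool is a super version of the Kac–Zhu class equation.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic zero, $i^2=-1$, and $p$ is an odd prime. All algebras and modules are finite-dimensional.

**Main Theorem** (Shibata–Shimizu–Wakao [SSW2]).

1. *Every Hopf superalgebra of dimension $p^2$ is purely even.*
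2. *Up to isomorphism, there is exactly one semisimple Hopf superalgebra of dimension $2p$ with nonzero odd part. It is $(kD_{2p})^a$, where $a$ is a reflection in the dihedral group $D_{2p}$ of order $2p$, and it is self-dual.*
3. *In dimension $4$ there are exactly two semisimple isomorphism classes with nonzero odd part. Both are self-dual.*
4. *In dimension $8$ there are exactly twelve.*

*None of the Hopf superalgebras in (2)–(4) is pointed.*

The notation $(kD_{2p})^a$ is explained in §7. The classes in (3) and (4) are listed in §5.

**Previous results.** The semisimple cases of dimensions $4$ and $6$ are due to Shibata and Wakao [SW]. To our knowledge, the only proof of the whole theorem is the one in [SSW2]. It passes to the bosonization, an ordinary Hopf algebra of twice the dimension, and uses the following results.

- Part (1) uses the classification in dimension $2p^2$ by Hilgemann–Ng [HN] and Natale [Na1], together with the pointed case treated in [SSW1].
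- Part (2) uses Natale's classification in dimension $4p$ [Na2] and theorems of Etingof–Nikshych–Ostrik on fusion categories [ENO].
- Part (3) uses Masuoka's classification in dimension $8$ [Ma1].
- Part (4) uses Kashina's classification in dimension $16$ [Kas].

The Hopf superalgebras are then recovered case by case. For (4), this means examining twelve Hopf algebras, computing five automorphism groups, and sorting forty "super-data" into orbits.

**What is new.** We prove the full theorem without these classifications and without computing automorphism groups of Hopf algebras. The proof has four new ingredients.

- A class equation whose terms divide $\dim H$ (Theorem 2). The class equation of the bosonization gives only divisors of $2\dim H$.
- A $2\times2$ matrix argument (Lemma 5). Together with the class equation, it determines the number of group-like elements in dimensions $8$ and $2p$.
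- A direct derivation of the structure constants when the group-like elements form an abelian group of order $\frac12\dim H$ (Proposition 6). The twelve classes then appear as $2+2+2+6$.
- A fixed-vector argument that proves pointedness in the non-semisimple case of dimension $p^2$ (§4).

**Credit for ideas.** The ordinary class equation is due to Kac [Kac] and Zhu [Zhu], and we adapt Lorenz's proof [Lo]. Its uses in prime-power dimension and in dimension $2p$ are modelled on the ordinary case [Ma2, Ma3]. Rescaling certain characters by $\sqrt2$ is familiar from spin representations and fermion condensation [ALW]. The first step in §4 is an eigenvalue argument from [HN]. The family in §5 is the family $\mathcal L(\Gamma,\mathscr D)$ of [SSW2], renormalized; related examples occur in [So]. We prove everything we need about that family.

## 2. Standard tools

We use the following general facts. In the first four, $A$ is an ordinary Hopf algebra with antipode $S$, and $G(A)$ is its group of group-like elements.

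- **(F1)** $A$ is free as a left and as a right module over any Hopf subalgebra [NZ].
- **(F2)** $A$ is semisimple if and only if $A^*$ is. In that case the regular character $\chi_A$ satisfies $f\chi_A=f(1)\chi_A$ for all $f\in A^*$ [LR].
- **(F3)** If $A$ is not semisimple, then $x\mapsto S^2(x)a$ has trace zero for every $a\in A$ [Ra3, Proposition 2].
- **(F4)** The order of $S^4$ divides the least common multiple of the exponents of $G(A)$ and $G(A^*)$ [Ra1].
- **(F5)** If a pointed coalgebra is not spanned by its group-like elements, then some $x$ outside their span satisfies $\Delta x=b\otimes x+x\otimes b'$ with $b,b'$ group-like (Taft–Wilson; [Mo, Theorem 5.4.1]).

From now on $H=H_{\bar0}\oplus H_{\bar1}$ is a Hopf superalgebra of dimension $n$, and $G(H)$ is its group of even group-like elements. We write $\Delta h=\sum h_1\otimes h_2$ with homogeneous terms. On any superspace, $P$ denotes the parity operator $v\mapsto(-1)^{|v|}v$. The dual $H^*$ carries the transposed structure maps, and its unit is $\varepsilon$.

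The *character* of a supermodule $V$ is the ordinary trace $\chi_V(h)=\operatorname{Tr}(h|_V)$, not the supertrace. It vanishes on $H_{\bar1}$ and is unchanged by a parity shift of $V$. The characters of the one-dimensional supermodules form the group $G(H^*)$.

We transfer (F1)–(F4) to $H$ through the bosonization [Ra2]. This is the ordinary Hopf algebra $A=H\oplus Hg$, where $g$ is group-like and
$$g^2=1,\qquad ghg=P(h),\qquad \Delta_A(h)=\sum h_1g^{|h_2|}\otimes h_2,\qquad S_A(h)=g^{|h|}S(h).$$
Modules and comodules over $A$ are the same as supermodules and supercomodules over $H$, compatibly with tensor products. In particular $G(A)\cong G(H)\times C_2$ and $G(A^*)\cong G(H^*)\times C_2$.

**Lemma 1.**

(a) *The dimension of a Hopf subsuperalgebra of $H$ divides $n$.*

(b) *If $G\subseteq G(H)$ is an abelian subgroup and $e$ is a primitive idempotent of $kG$, then $\dim eH=\dim He=n/|G|$.*

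(c) *$H$ is semisimple if and only if $H^*$ is. In that case the normalized regular character $\lambda=\chi_H/n$ satisfies $f\lambda=f(1)\lambda$ for all $f\in H^*$.*

*Proof.* For (a), apply (F1) to the two bosonizations. For (b), (F1) gives $\dim eA=\dim Ae=2n/|G|$, while $eA=eH\oplus eHg$ and $Ae=He\oplus Heg$.

The first assertion of (c) follows from (F2). Moreover, $\chi_A$ restricts to $2\chi_H$ on $H$, and this vanishes on $H_{\bar1}$. So the identity $(\mathrm{id}\otimes\chi_A)\Delta_A(h)=\chi_A(h)1$ becomes $\sum h_1\chi_H(h_2)=\chi_H(h)1$. ∎

By (c), a semisimple pointed $H$ is spanned by $G(H)$ and is therefore purely even. This proves the last sentence of the Main Theorem.

Finally, we recall the super versions of Schur's lemma and Wedderburn's theorem [Kl, Chapter 12]. We count simple supermodules up to isomorphism *and parity shift*, and $\operatorname{Hom}_H$ includes odd homomorphisms.

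For a simple supermodule $V$, the number $m_V=\dim\operatorname{End}_H(V)$ is $1$ or $2$. The even endomorphisms are scalars. If $m_V=2$, then $V$ has an odd automorphism, so $\dim V_{\bar0}=\dim V_{\bar1}$.

A superalgebra is semisimple if and only if it is semisimple as an algebra. It is then a product of *blocks*, one for each simple $V$. The block of $V$ has dimension $(\dim V)^2/m_V$, and it equals $\operatorname{End}(V)$ if $m_V=1$. Thus a block of dimension less than $8$ has dimension $1$, $2$ or $4$, according as $(\dim V,m_V)$ is $(1,1)$, $(2,2)$ or $(2,1)$.

## 3. The class equation

In this section $H$ is semisimple. By Lemma 1(c), $\lambda$ is the idempotent of the trivial block of $H^*$. Dually, the idempotent $\Lambda$ of the trivial block of $H$ satisfies
$$n\,f(\Lambda)=\operatorname{Tr}(\text{left multiplication by $f$ on }H^*)\qquad(f\in H^*).\tag{1}$$
In particular $f\mapsto f(\Lambda)$ is a trace on $H^*$. The *rank* of an idempotent $e\in H^*$ is $\dim H^*e=\dim eH^*=n\,e(\Lambda)$.

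Characters are multiplicative: $\chi_{U\otimes V}=\chi_U\chi_V$. No signs appear, because only the terms of $\Delta h$ with both factors even contribute to the trace. Hence the characters span a subalgebra $R\subseteq H^*$.

The element $\Lambda$ projects each supermodule onto its invariants. So, for $V$ simple,
$$(\chi_U\chi_{V^*})(\Lambda)=\dim\operatorname{Hom}_H(V,U)=m_V\,[U:V],\tag{2}$$
where $[U:V]$ is the multiplicity of $V$ in $U$.

Let $\gamma\in G(H^*)$. Its multiplicity in $\operatorname{End}(V)=V\otimes V^*$ is $(\gamma^{-1}\chi_V\chi_{V^*})(\Lambda)$, and $\gamma^{-1}\chi_V$ is the character of a simple supermodule. Therefore
$$[\operatorname{End}(V):\gamma]=\begin{cases}m_V&\text{if }\gamma\chi_V=\chi_V,\\0&\text{otherwise.}\end{cases}\tag{3}$$

**Theorem 2 (class equation).** *The algebra $R$ is semisimple, and the rank of every primitive idempotent of $R$ divides $n$. If $R$ contains an idempotent of rank one other than $\lambda$, then $G(H)$ contains an element $z\neq1$ that is central in $H$.*

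*Proof.* For $V$ simple, put $b_V=\chi_V/\sqrt{m_V}$. By (2), $\{b_V\}$ and $\{b_{V^*}\}$ are dual bases of $R$ for the symmetric form $(f,f')\mapsto(ff')(\Lambda)$. By (1), every nilpotent ideal of $R$ lies in the kernel of this form. Hence $R$ is semisimple.

The structure constants of $R$ in the basis $\{b_V\}$ are the numbers
$$(b_Ub_Vb_W)(\Lambda)=2^{-r/2}\dim I.$$
Here $I$ is the space of invariants of $U\otimes V\otimes W$, and $r$ is the number of the three factors that have an odd automorphism. These automorphisms induce odd invertible operators $J_1,\dots,J_r$ on $I$, which anticommute by the sign rule.

If $r\ge1$, then $J_1$ exchanges $I_{\bar0}$ and $I_{\bar1}$, so $\dim I=2\dim I_{\bar0}$. If $r=3$, then $J_1J_2$ and $J_2J_3$ are anticommuting automorphisms of $I_{\bar0}$. Taking determinants shows that $\dim I_{\bar0}$ is even, so $4\mid\dim I$. In every case the structure constant lies in $\mathbb Z[\sqrt2]$.

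It follows that $\Omega=\sum_Vb_V\otimes b_{V^*}$ lies in a subring of $R\otimes R$ that is finitely generated as an abelian group. So its eigenvalues are algebraic integers.

The tensor $\Omega$ does not depend on the choice of dual bases. Given a primitive idempotent $e$, choose matrix units $E_{jl}$ in its simple factor of $R$, with $E_{11}=e$. The vector dual to $E_{jl}$ is $e(\Lambda)^{-1}E_{lj}$. Therefore
$$\Omega\,(e\otimes e)=e(\Lambda)^{-1}\,e\otimes e .$$
Thus $e(\Lambda)^{-1}=n/\operatorname{rank}e$ is a rational algebraic integer, hence an integer.

Now suppose that $e\in R$ has rank one. Then there is $z\in G(H)$ with $fe=f(z)e$ for all $f\in H^*$. By Lemma 1(c), the functional $h\mapsto\lambda(z^{-1}h)$ satisfies the same equations. A one-dimensional module occurs only once in $H^*$, so this functional is a multiple of $e$. In particular, $z\ne1$ if $e\neq\lambda$.

Every element of $R$ is a trace on $H$. Hence, for all $h,h'\in H$,
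$$\lambda(z^{-1}hh')=\lambda(z^{-1}h'h)=\lambda(hz^{-1}h').$$
The regular trace form of $H$ is nondegenerate, so $z$ is central. ∎

The element $\lambda$ is a central primitive idempotent of $R$ of rank one. It therefore occurs in every decomposition of $\varepsilon$ into primitive orthogonal idempotents of $R$. The ranks in such a decomposition add up to $n$.

**Corollary 3.** *If $n>1$ is a power of a prime $\ell$, then $G(H)$ contains an element of order $\ell$ that is central in $H$. If $n=\ell$, then $H=kC_\ell$.*

*Proof.* The ranks are powers of $\ell$, one of them is $1$, and their sum is divisible by $\ell$. So a second rank equals $1$. The resulting central element $z\neq1$ has order dividing $n$ by Lemma 1(a). Take a suitable power of $z$. ∎

**Lemma 4.** *If some $z\in G(H)$ of order $n/p$ is central in $H$, then $H$ is purely even.*

*Proof.* The quotient $\bar H=H/(z-1)H$ is a semisimple Hopf superalgebra, of dimension $p$ by Lemma 1(b). By Corollary 3, $\bar H^*=kN$ for a subgroup $N\subseteq G(H^*)$ of order $p$.

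Let $V$ be a simple $H$-supermodule. The element $z$ acts on $V$ by a scalar, hence trivially on $\operatorname{End}(V)$. So $\operatorname{End}(V)$ is a sum of one-dimensional supermodules with characters in $N$. By (3),
$$(\dim V)^2=m_V\,\bigl|\{\gamma\in N:\gamma\chi_V=\chi_V\}\bigr|\in\{1,2,p,2p\}.$$
The only square in this set is $1$. Thus every block of $H$ is one-dimensional, and $H_{\bar1}=0$. ∎

**Lemma 5.** *Let $V$ be a two-dimensional simple supermodule. Suppose that $\operatorname{End}(V)$ has an odd one-dimensional submodule whose character $\gamma$ is central in $H^*$. Then $\operatorname{End}(V)$ is a sum of one-dimensional supermodules.*

*In particular, if $\dim V=m_V=2$, then $\gamma'\chi_V=\chi_V$ for some $\gamma'\ne\varepsilon$ in $G(H^*)$.*

*Proof.* Let $J$ span the given submodule. Evaluation and composition of linear maps are $H$-linear, so $JV$ is a nonzero subsupermodule of $V$. Hence $J$ is invertible, and it is an off-diagonal matrix in a homogeneous basis. Rescale it so that $J^2=1$. This equation also shows that $\gamma^2=\varepsilon$.

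Since $\gamma$ is central and $\gamma^2=\varepsilon$, we have $\sum\gamma(h_1)h_2\gamma(h_3)=h$. For homogeneous $h\in H$ and $f\in\operatorname{End}(V)$, it follows that
$$h\cdot(JfJ)=(-1)^{|h|}\sum\gamma(h_1)\gamma(h_3)\,J(h_2\cdot f)J=(-1)^{|h|}J(h\cdot f)J .$$
Therefore the map $f\mapsto(-1)^{|f|}JfJ$ commutes with $H$. Its eigenspaces are $\operatorname{span}(1,JP)$ and $\operatorname{span}(J,P)$. They are two-dimensional subsupermodules containing the subsupermodules $k1$ and $kJ$, respectively. By semisimplicity, both split.

If $m_V=2$, the hypothesis holds with $\gamma=\varepsilon$. By (3), only two of the four summands have character $\varepsilon$. Any other summand gives the required $\gamma'$. ∎

## 4. Dimension $p^2$

We prove part (1). If $H$ is semisimple, it follows at once from Corollary 3 and Lemma 4.

Suppose that $H$ is not semisimple. By Lemma 1, each of $G(H)$ and $G(H^*)$ has order $1$ or $p$. Put
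$$T=S_A^2|_H=PS^2 .$$
By (F4), $T^{4p}=\mathrm{id}$, and $T^4=\mathrm{id}$ if both groups are trivial. For an idempotent $e\in kG(H)$, we have $Ae=He\oplus Heg$ and $S_A^2(hg)=T(h)g$. So (F3) gives
$$\operatorname{Tr}(T|_{He})=0.\tag{4}$$

**Step 1: $T^p=\mathrm{id}$.** A sum of an odd number of fourth roots of unity is congruent to $1$ modulo $1+i$ in $\mathbb Z[i]$, so it is nonzero. By (4) with $e=1$, the two groups cannot both be trivial. Replacing $H$ by $H^*$ if necessary, we may assume that $G=G(H)$ has order $p$.

Let $e$ be a primitive idempotent of $kG$, so that $\dim He=p$. Fix a primitive $p$-th root of unity $\zeta$. Each of the $p$ eigenvalues of $T$ on $He$ has the form $\omega\zeta^j$ with $\omega^4=1$. Grouping them by $j$ turns (4) into
$$\sum_{j=0}^{p-1}c_j\zeta^j=0,$$
where $c_j$ is a sum of $d_j$ fourth roots of unity and $\sum d_j=p$.

The polynomial $1+X+\dots+X^{p-1}$ is irreducible over $\mathbb Q(i)$, so all the $c_j$ are equal. Some $d_j$ is odd, so their common value is nonzero. Hence every $d_j$ equals $1$. Since $T(e)=e$, every $c_j$ equals $1$.

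Thus $T$ has the eigenvalues $1,\zeta,\dots,\zeta^{p-1}$ on $He$, each once. It follows that $T^p=\mathrm{id}$ on $H$, and that the $T$-fixed subspace of $He$ is $ke$.

**Step 2: $H$ is pointed as an ordinary coalgebra.** Let $c\in H$ be the sum of the characters of all simple comodules of the ordinary coalgebra $H$. It has a nonzero component in every simple subcoalgebra, and it is fixed by every coalgebra automorphism.

In particular, $c$ is fixed by $T$ and by right multiplication by $G$. So $c$ is a $T$-fixed vector of $He$, where $e=\frac1p\sum_{b\in G}b$. By Step 1, $c\in ke\subseteq kG$. Hence the coradical of $H$ is $kG$.

**Step 3: $H$ is purely even.** By (F5), after multiplying by a group-like element, there are $x\notin kG$ and $b\in G$ with $\Delta x=b\otimes x+x\otimes1$. Then $S(x)=-b^{-1}x$ and $S^2(x)=b^{-1}xb$, so $S^{2p}(x)=x$. But $T^p=\mathrm{id}$ says that $S^{2p}=P$. Hence $x$ is even.

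So $G$ and $x$ generate a purely even Hopf subalgebra of dimension greater than $p$. By Lemma 1(a), it is all of $H$. ∎

## 5. Group-like elements of index two

Let $\Gamma$ be a finite abelian group. A *datum* on $\Gamma$ consists of:

- a nonzero homomorphism $\pi:\Gamma\to\mathbb Z/2$, whose values we write as $0$ and $1$;
- an automorphism $t$ of $\Gamma$ with $t^2=\mathrm{id}$ and $\pi t=\pi$;
- a normalized $2$-cocycle $\mu:\Gamma\times\Gamma\to k^\times$;
- a function $\psi:\Gamma\to k^\times$ satisfying

$$\psi(tx)=\psi(x),\qquad\psi(xy)=\psi(x)\psi(y)\,\mu(x,y)\,\mu(tx,ty).\tag{5}$$

Given a datum, let $L$ have basis $e_x,v_x$ $(x\in\Gamma)$, with $e_x$ even and $v_x$ of parity $\pi(x)$. Define
$$\begin{gathered}
e_xe_y=\delta_{x,y}e_x,\qquad e_xv_y=\delta_{x,y}v_x,\qquad v_xe_y=\delta_{tx,y}v_x,\qquad v_xv_y=\delta_{tx,y}\,i^{\pi(x)}\psi(x)\,e_x,\\
\Delta e_x=\sum_{yz=x}e_y\otimes e_z,\qquad\Delta v_x=\sum_{yz=x}\mu(y,z)\,v_y\otimes v_z,\qquad\varepsilon(e_x)=\varepsilon(v_x)=\delta_{x,1}.
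\end{gathered}\tag{6}$$
A *rescaling* replaces $v_x$ by $f(x)v_x$, where $f:\Gamma\to k^\times$ and $f(1)=1$. It changes the datum by
$$\psi(x)\mapsto\psi(x)f(x)f(tx),\qquad\mu(x,y)\mapsto\mu(x,y)\frac{f(xy)}{f(x)f(y)}.\tag{7}$$

**Proposition 6.**

(a) *$L$ is a semisimple Hopf superalgebra with $L_{\bar1}\ne0$, and $kG(L)$ is the span of the $e_x$.*

(b) *Let $H$ be semisimple with $H_{\bar1}\neq0$, and suppose that $G(H)$ is abelian of order $n/2$. Then $H$ has the form (6). In particular, $|G(H)|$ is even.*

(c) *Two data give isomorphic Hopf superalgebras if and only if they differ by a group isomorphism and a rescaling.*

*Proof.* (a) All bialgebra axioms except two follow directly from the conditions on $\pi,t,\mu$ and from $\psi(1)=1$. The first exception is $(v_xv_{tx})v_x=v_x(v_{tx}v_x)$, which is equivalent to the first equation of (5). The second is $\Delta(v_xv_{tx})=\Delta(v_x)\Delta(v_{tx})$. Since $i^{\pi(yz)}=(-1)^{\pi(y)\pi(z)}i^{\pi(y)}i^{\pi(z)}$, the sign rule gives
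$$\Delta(v_x)\Delta(v_{tx})=i^{\pi(x)}\sum_{yz=x}\psi(y)\psi(z)\mu(y,z)\mu(ty,tz)\,e_y\otimes e_z .$$
So this axiom is equivalent to the second equation of (5).

The formulas
$$S(e_x)=e_{x^{-1}},\qquad S(v_{x^{-1}})=\bigl(i^{\pi(x)}\psi(x)\mu(x,x^{-1})\bigr)^{-1}v_{tx}$$
define a right convolution inverse of the identity. In finite dimension this is an antipode. The algebra $L^*$ is the product of $k\Gamma$ and a twisted group algebra of $\Gamma$. So $L^*$, and hence $L$, is semisimple.

The $e_x$ span the group algebra of the character group $\widehat\Gamma$. As $|G(L)|$ is a proper divisor of $2|\Gamma|$, we get $G(L)=\widehat\Gamma$.

(b) Let $\Gamma$ be the character group of $G=G(H)$, and let $e_x$ $(x\in\Gamma)$ be the primitive idempotents of $kG$. They satisfy their formulas in (6). Write $H=kG\oplus C$, where $C$ is the sum of the simple subsupercoalgebras of dimension greater than one. Then $GC=CG=S(C)=C$.

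By Lemma 1(b), $\dim e_xH=2$. So $e_xC$ is a line, spanned by a homogeneous element $v_x$ of some parity $\pi(x)$. We have $\varepsilon(v_x)=0$ for $x\ne1$, and we normalize $\varepsilon(v_1)=1$.

*The coproduct.* Since $\Delta v_x\in\Delta(e_x)(C\otimes C)$, it has the form in (6) for some scalars $\mu(y,z)$. Thus the semisimple algebra $C^*$ is $\Gamma$-graded, with $v_y^*v_z^*=\mu(y,z)v_{yz}^*$ and unit $v_1^*$. Its regular trace form is nondegenerate and pairs $v_y^*$ only with $v_{y^{-1}}^*$. Hence every $v_y^*$ is invertible. It follows that $\mu$ is a normalized cocycle with values in $k^\times$, and that $\pi$ is a homomorphism. Also $\pi\neq0$, because $H_{\bar1}\ne0$.

*The product.* The line $e_xC$ is a right $kG$-module, so $v_xe_y=\delta_{tx,y}v_x$ for some map $t:\Gamma\to\Gamma$. Equivalently, $v_xb=(tx)(b)\,v_x$ for $b\in G$. Applying $\Delta$ shows that $t$ is a homomorphism.

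Multiply the antipode axiom $\sum_{yz=x}\mu(y,z)v_yS(v_z)=\delta_{x,1}1$ on the left by $e_y$. This gives
$$\mu(y,z)\,v_yS(v_z)=\delta_{yz,1}\,e_y\qquad(y,z\in\Gamma).$$
The $S(v_z)$ span $C$, so $v_yC=ke_y$. Moreover, $v_xv_y=v_xe_yv_y$ vanishes unless $y=tx$. Therefore $v_xv_{tx}=i^{\pi(x)}\psi(x)e_x$ for some $\psi(x)\in k^\times$.

Multiplying this equation on the right by $e_x$ gives $t^2=\mathrm{id}$, and comparing parities gives $\pi t=\pi$. We have now obtained (6). The conditions (5) follow from the equivalences noted in (a).

(c) An isomorphism preserves $kG$ and $C$. So it induces an isomorphism of the groups $\Gamma$ and matches up the lines $e_xC$. The converse is clear. ∎

**Proposition 7.** *The Hopf superalgebras (6) form two isomorphism classes for $|\Gamma|=2$ and twelve for $|\Gamma|=4$.*

*Proof.* We use Proposition 6(c). Recall that $H^2(\Gamma,k^\times)$ is trivial for cyclic $\Gamma$ and has order two for $\Gamma=C_2\times C_2$.

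*Cyclic groups.* Here $\pi$ is unique, and we can rescale to $\mu=1$. Then (5) says that $\psi$ is a $t$-invariant character. The rescalings that preserve $\mu=1$ are the characters $f$. So the remaining invariant is the class $[\psi]$ in
$$\widehat\Gamma^{\,t}\big/\{f\cdot(f\circ t):f\in\widehat\Gamma\}.$$
There are three cases.

- For $\Gamma=C_2$, this group is $\widehat\Gamma$.
- For $\Gamma=C_4$ and $t=\mathrm{id}$, it is $\widehat\Gamma/\widehat\Gamma^2$.
- For $\Gamma=C_4$ and $t$ the inversion, it is $\{\psi\in\widehat\Gamma:\psi^2=1\}$.

Each of these groups has order two, so automorphisms of $\Gamma$ act trivially on it. We get $2$ classes for $C_2$ and $2+2$ classes for $C_4$.

*The group $\Gamma=\mathbb F_2^2$.* We may take $\pi(x)=x_1+x_2$. The only nontrivial automorphism preserving $\pi$ is the swap $s$ of the two coordinates. After rescaling, $\mu$ is either $1$ or $\mu_1(x,y)=(-1)^{x_1y_2}$.

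Suppose that $t=s$. Then (5) has the solution $\psi=1$ for $\mu=1$, and the solution $\psi(x)=(-1)^{x_1x_2}$ for $\mu=\mu_1$. Two solutions for the same $\mu$ differ by an $s$-invariant character, that is, by $1$ or $(-1)^\pi$. Rescaling by the character $f(x)=(-1)^{x_1}$ removes this difference. We get $2$ classes, distinguished by the cohomology class $[\mu]$.

Suppose that $t=\mathrm{id}$. Since $\mu^2=1$, condition (5) says that $\psi$ is a character, so there are eight pairs $(\mu,\psi)$. By (7), the function
$$q(x)=\psi(x)\mu(x,x)$$
is unchanged by rescaling. The eight pairs give eight distinct functions $q$, namely all assignments of signs to the three nonzero elements of $\Gamma$. Up to $s$, such a function is determined by $q(1,1)$ and the unordered pair $q(1,0),q(0,1)$. We get $2\cdot3=6$ classes.

The total for $|\Gamma|=4$ is $2+2+2+6=12$. ∎

The cochain called $\boldsymbol\lambda$ in [SSW2] is our $i^\pi\psi$. Substituting the data listed there gives the following dictionary. In the last row, $q$ is evaluated at $(1,0),(0,1),(1,1)$.

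| $\Gamma$ | $t$ | Invariant | Names in [SSW2], in the same order |
|---|---|---|---|
| $C_2$ | id | $[\psi]$ trivial, nontrivial | $\mathcal L_4^{(1)},\ \mathcal L_4^{(2)}$ |
| $C_4$ | id | $[\psi]$ trivial, nontrivial | $\mathcal L_8^{(2)},\ \mathcal L_8^{(1)}$ |
| $C_4$ | inversion | $[\psi]$ trivial, nontrivial | $\mathcal L_8^{(3)},\ \mathcal L_8^{(4)}$ |
| $\mathbb F_2^2$ | $s$ | $[\mu]$ trivial, nontrivial | $\mathcal L_8^{(6)},\ \mathcal L_8^{(5)}$ |
| $\mathbb F_2^2$ | id | $q={+}{+}{+},\ {-}{-}{+},\ {-}{+}{+},\ {-}{+}{-},\ {-}{-}{-},\ {+}{+}{-}$ | $\mathcal L_8^{(7)},\dots,\mathcal L_8^{(12)}$ |

## 6. Dimensions $4$ and $8$

Let $H$ be semisimple with $H_{\bar1}\ne0$ and $n\in\{4,8\}$. By Corollary 3, there are elements $z\in G(H)$ and $\gamma\in G(H^*)$ of order two that are central in $H$ and $H^*$, respectively. Both $|G(H)|$ and $|G(H^*)|$ are proper divisors of $n$. By Propositions 6 and 7, the counts in (3) and (4) follow once we show that $|G(H)|=n/2$.

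**Proof of part (3).** For $n=4$, the equality $|G(H)|=2$ is now clear. In the two resulting classes, the odd part is the line $kv_x$ with $x\neq1$. The antipode acts on it by $-i\psi(x)$, where $\psi(x)=\pm1$. This scalar distinguishes the two classes and is unchanged by transposition. Hence both are self-dual. ∎

**Proof of part (4).** Let $n=8$. First suppose that $|G(H)|=4$, so that $H$ has the form (6). Then $t$ fixes both elements $x$ of $\ker\pi$. For each of them, $ke_x+kv_x$ is a purely even ideal isomorphic to $k\times k$. Thus $|G(H^*)|=4$. By symmetry, $G(H)$ and $G(H^*)$ have the same order.

It remains to exclude the case $G(H)=\{1,z\}$, $G(H^*)=\{\varepsilon,\gamma\}$. In that case $H$ has exactly two one-dimensional blocks. So its block dimensions are $1,1,2,2,2$ or $1,1,2,4$.

*Block dimensions $1,1,2,2,2$.* Let $\chi_1,\chi_2,\chi_3$ be the characters of the two-dimensional simple supermodules. Lemma 5 gives $\gamma\chi_j=\chi_j$ for each $j$. So the four-dimensional ideal $(\varepsilon+\gamma)H^*$ has the basis $\varepsilon+\gamma,\chi_1,\chi_2,\chi_3$, and it is purely even.

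This ideal is a semisimple algebra with the one-dimensional factor $k\lambda$, so it is isomorphic to $k^4$. Hence $H^*$ has at least four one-dimensional blocks. This contradicts $|G(H)|=2$.

*Block dimensions $1,1,2,4$.* Let $W$ and $V$ be the simple supermodules of the blocks of dimensions $2$ and $4$, respectively. The ideal $(1-z)H$ has dimension $4$ and does not contain the trivial block, so it is the block of $V$. Thus $z$ acts by $-1$ on $V$ and by $1$ on $\operatorname{End}(V)$. In particular, $V$ does not occur in $\operatorname{End}(V)$.

By (3), $\varepsilon$ occurs exactly once in $\operatorname{End}(V)$, and $\gamma$ occurs at most once. Counting dimensions, the summands of $\operatorname{End}(V)$ are $\varepsilon$, $\gamma$ and $W$.

The even and odd parts of $W$ both have dimension one. So $\operatorname{End}(V)$ is not purely even, and its odd part therefore has dimension two. The trivial summand $k\,\mathrm{id}_V$ is even, so the summand with character $\gamma$ is odd. By Lemma 5, $\operatorname{End}(V)$ is a sum of one-dimensional supermodules. This contradicts the presence of $W$. ∎

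## 7. Dimension $2p$

We first recall the construction of [AEG, Theorem 3.1.1] that appears in the statement. Let $B$ be an ordinary Hopf algebra, and let $u\in G(B)$ satisfy $u^2=1$. Grade the algebra $B$ by $uhu=(-1)^{|h|}h$, and replace its coproduct by
$$h\longmapsto\sum h_1u^{|h_2|}\otimes h_2.\tag{8}$$
The result is a Hopf superalgebra, denoted $B^u$. Conversely, suppose that $u\in G(H)$ satisfies $u^2=1$ and $uhu=P(h)$ for all $h\in H$. Then the same formula (8) turns $H$ into an ordinary Hopf algebra $B$ with $H=B^u$.

The Hopf superalgebra $(kD_{2p})^a$ is semisimple. Its odd part is nonzero because $a$ is not central.

Now let $H$ be any semisimple Hopf superalgebra of dimension $2p$ with $H_{\bar1}\neq0$. The dual $H^*$ satisfies the same hypotheses, so each step below also holds with $H$ and $H^*$ exchanged.

**Step 1: $|G(H)|=|G(H^*)|=2$.** The order of $G(H)$ is a proper divisor of $2p$, and it is not $p$ by Proposition 6(b). So $|G(H)|\le2$. By Lemma 4, no element $z\neq1$ of $G(H)$ is central in $H$.

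Decompose $\varepsilon$ into primitive orthogonal idempotents of $R$. By Theorem 2, those other than $\lambda$ have rank $2$ or $p$. Their ranks add up to $2p-1$, so the full list of ranks is
$$1,\ \underbrace{2,\dots,2}_{(p-1)/2},\ p.\tag{9}$$
The number of blocks of $H$ is $\dim R$, which is therefore at least $(p+3)/2$.

If $G(H^*)$ were trivial, Lemma 5 would exclude blocks of dimension two. Every nontrivial block would then have dimension at least four, giving $2p\ge1+4\cdot\frac{p+1}2$. This is false. By symmetry, we may write $G(H)=\{1,u\}$ and $G(H^*)=\{\varepsilon,\gamma\}$.

**Step 2: $\gamma(u)=-1$, and all simple supermodules have dimension at most two.** The idempotents $e_\pm=(\varepsilon\pm\gamma)/2$ of $R$ both have rank $p$. Decompose them into primitive orthogonal idempotents of $R$. Since $\lambda$ is a summand of $e_+$, the idempotent of rank $p$ in (9) must be $e_-$ itself.

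Primitive idempotents in the same simple factor of $R$ are conjugate, so they have the same rank. As the rank $p$ occurs only once, $ke_-$ is a simple factor of $R$.

Let $V$ be simple with $\dim V>1$. Then $\chi_Ve_-=e_-\chi_V=ce_-$ for a scalar $c$. Evaluating at $\Lambda$ and using (2) gives $c=0$. Thus
$$\gamma\chi_V=\chi_V\gamma=\chi_V.\tag{10}$$

By (9), $H^*e_+$ is a direct sum of $k\lambda$ and two-dimensional supermodules. The regular supermodule $H^*$ has only two one-dimensional composition factors, corresponding to $1$ and $u$. So these two-dimensional summands are simple, and $u$ does not occur in $H^*e_+$. This means that $e_+(u)=0$, that is, $\gamma(u)=-1$.

Define a superalgebra automorphism $\sigma$ of $H^*$ by $\sigma(f)(h)=f(hu)$. Then $\sigma(\gamma)=-\gamma$, so $\sigma$ carries $H^*e_+$ onto $H^*e_-$. Hence every simple $H^*$-supermodule has dimension at most two. By symmetry, the same holds for $H$.

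**Step 3: conjugation by $u$ is the parity automorphism.** Let $V$ be a two-dimensional simple $H$-supermodule. Suppose that $V$ were purely even or purely odd. Its matrix coefficients and $\gamma$ would then generate a purely even Hopf subalgebra of $H^*$, of even dimension greater than two. By Lemma 1(a), this would be all of $H^*$, which is impossible. So $\dim V_{\bar0}=\dim V_{\bar1}=1$.

Evaluating (10) at $u$ gives $\chi_V(u)=0$. As $u$ is an even involution, it acts on $V$ as $\pm P$. In particular $m_V=1$, since an odd automorphism cannot commute with $P$.

It follows that $uhu$ and $P(h)$ act in the same way on every simple supermodule. Hence $uhu=P(h)$ for all $h$, and $H=B^u$ for a semisimple Hopf algebra $B$.

**Step 4: $B$ is a group algebra.** By (8), the product of $B^*$ is expressed in terms of that of $H^*$ by
$$f*f'=\sigma^{|f'|}(f)\,f'.$$
By Step 3 for the dual,
$$H^*=(k\times k)\times M_2(k)^{(p-1)/2}.$$
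In each matrix factor, the diagonal matrices are even, the off-diagonal matrices are odd, and $\gamma$ has component $\pm\operatorname{diag}(1,-1)$.

Let $\chi\in H$ be the character belonging to a matrix factor. The dual form of (10) gives $\chi\circ\sigma=\chi u=\chi$. So $\sigma$ preserves every matrix factor, and the displayed decomposition is also a product decomposition for $*$. On the purely even factor $k\times k$, the product is unchanged.

Consider one matrix factor. Since $\sigma(\gamma)=-\gamma$, the map $\sigma$ exchanges $E_{11}$ and $E_{22}$. It therefore exchanges the lines $kE_{12}$ and $kE_{21}$. Diagonal matrices commute under $*$. For $X$ diagonal and $Y$ off-diagonal, we have
$$X*Y=\sigma(X)Y=YX=Y*X,\qquad E_{12}*E_{21}=0=E_{21}*E_{12}.$$

So $B^*$ is commutative. It is semisimple by (F2), so $B$ is the group algebra of a group of order $2p$. This group contains the noncentral involution $u$. It is therefore $D_{2p}$, and $u$ is a reflection. All reflections in $D_{2p}$ are conjugate, so $H\cong(kD_{2p})^a$.

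The same conclusion applies to $H^*$, which gives self-duality. This proves part (2) and completes the proof of the Main Theorem. ∎
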